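\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\def\bbR{{\mathbb{R}}}
\def\cC{{\mathcal{C}}}

\begin{document}


\title[Convolution estimates for Oberlin's model surfaces]
{A short proof of the convolution estimates for Oberlin's model surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberlin's convolution estimates for quadratic $k$-surfaces in $\bbR^d$,
$k\geq d/2$, are deduced directly from the Hausdorff--Young inequality and
fractional integration on the line. The argument also gives the strong type
endpoint.
\end{abstract}

\maketitle

Let $1\leq l\leq k$ and $d=k+l$, and let $\cC$ be a real $k$ by $l$ matrix
with rows $c_1,\dots,c_k\in\bbR^l$. Consider the $k$-surface
\begin{equation*}
S=\{(y;Q(y)):y\in B(0,1)\}\subset\bbR^d,\qquad
Q(y)=\sum_{j=1}^k y_j^2\,c_j,
\end{equation*}
and write $\mu$ for the image on $S$ of Lebesgue measure on
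$B(0,1)\subset\bbR^k$. We are interested in the inequality
\begin{equation}\label{LpLq}
\|\mu\ast f\|_{L^q(\bbR^d)}\leq C\,\|f\|_{L^p(\bbR^d)}.
\end{equation}
It can hold only for $(1/p,1/q)$ in the closed triangle $\Delta(k,d)$
spanned by $(0,0)$, $(1,1)$, and
$\big(\frac{k+l}{k+2l},\frac{l}{k+2l}\big)$. In the terminology of Oberlin
(\cite{O}), $S$ is a {\it model surface} when \eqref{LpLq} holds throughout
the interior of $\Delta(k,d)$. His hypothesis on $\cC$ is that all $l$ by
$l$ minors be nonzero, that is,
\begin{equation}\tag{*}
\text{any $l$ of the vectors $c_1,\dots,c_k$ form a basis of $\bbR^l$.}
\end{equation}

\noindent{\bf Earlier results:}

(i) for $l=1$ the estimates are classical (see \cite{L}), and surfaces with
$l=k$ are treated in \cite{DG};

(ii) Oberlin (\cite{O}) proved that (*) makes $S$ a model surface. He passes
from $\mu\ast\chi_E$ to a restricted $(k-l)$-plane transform, decomposes that
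transform dyadically in $k$ parameters, and bounds the pieces by means of an
analytic family of operators and a Jacobian estimate;

(iii) Gressman (\cite{G1}, Theorem 3) obtained restricted strong type at the
third vertex of $\Delta(k,d)$, assuming only that any $l$ cyclically
consecutive rows form a basis. His proof rests on the Kakeya--Brascamp--Lieb
inequality and geometric invariant theory;

(iv) general criteria for strong type bounds at such exponents, which depend
on Guth's visibility lemma, are given in \cite{G2} and \cite{G3}.

\noindent The purpose of this note is to give a short proof of Oberlin's
theorem which uses none of this apparatus. The boundary of $\Delta(k,d)$
comes at no extra cost.

\medskip

\noindent{\bf Theorem.} {\it If (*) holds, then \eqref{LpLq} holds for every
$(1/p,1/q)$ in the closed triangle $\Delta(k,d)$. In particular, $S$ is a
model surface.}

\medskip

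We normalize the Fourier transform by
$\widehat h(\xi)=\int h(y)e^{-2\pi i\xi\cdot y}\,dy$. Apart from the theorems
of Plancherel and Riesz--Thorin, we will quote two textbook facts, both valid
for $1<p<2$. They are the Hausdorff--Young inequality
$\|\widehat h\|_{p/(p-1)}\leq\|h\|_p$ and the one-dimensional inequality
\begin{equation}\label{HL}
\int_{\bbR}|\widehat h(t)|^2\,|t|^{-\alpha}\,dt\leq
C\,\|h\|_{L^p(\bbR)}^2,\qquad \alpha=\frac2p-1.
\end{equation}
The latter is the theorem of Hardy and Littlewood that fractional integration
of order $\frac1p-\frac12$ maps $L^p(\bbR)$ into $L^2(\bbR)$ (see
\cite{Stein}, Chapter V, Theorem 1).

The plan of the proof, a dispersive estimate followed by fractional
integration, is borrowed from the usual proof of the Strichartz inequalities
(see, e.g., \cite{GV}). Here the part of time is played by the frequency
$\eta$ dual to the last $l$ coordinates. A Fourier transform in those
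coordinates, and a sorting of the numbers $|c_j\cdot\eta|$ by size, already
occur in the $L^2$ estimate of \cite{O}. The product of these numbers is
essentially the Hessian determinant of $\eta\cdot Q$, whose use as a weight
goes back to work of Christ and Mockenhaupt on Fourier restriction
(\cite{Ch}, \cite{M}; see \cite{CLMP} for its relation to other notions of
curvature).

\medskip

\noindent{\it Proof of theorem:} The measure $\mu$ is finite, so
\eqref{LpLq} holds at $(0,0)$ and $(1,1)$. By the Riesz--Thorin theorem only
the third vertex needs attention, and we fix
$$
p=\frac{k+2l}{k+l},\qquad q=\frac{k+2l}{l},\qquad
\alpha=\frac2p-1=\frac{k}{lq}.
$$
Then $1<p<2$ and $\frac1p+\frac1q=1$. Write points of $\bbR^d$ as $(x;u)$
with $x\in\bbR^k$, $u\in\bbR^l$, and put
$$
Tf(x;u)=\int_{\bbR^k}f\big(y;u-Q(x-y)\big)\,dy.
$$
Since $|\mu\ast f|\leq T|f|$, duality and density reduce the theorem to
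\begin{equation}\label{goal}
|\langle Tf,g\rangle|\leq C\,\|f\|_p\,\|g\|_p,\qquad f,g\in C_c(\bbR^d).
\end{equation}

Let $f_\eta(x)=\int_{\bbR^l}f(x;u)e^{-2\pi i\eta\cdot u}\,du$ denote the
Fourier transform in $u$ alone. Then
$$
(Tf)_\eta(x)=\int_{\bbR^k}e^{-2\pi i\eta\cdot Q(x-y)}f_\eta(y)\,dy.
$$
Set $a_j=c_j\cdot\eta$. For almost every $\eta$ all the $a_j$ are nonzero,
and we consider only such $\eta$. Expanding the squares gives
$$
\eta\cdot Q(x-y)=\eta\cdot Q(x)-2\sum_{j=1}^k a_jx_jy_j+\eta\cdot Q(y),
$$
so that $|(Tf)_\eta(x)|=|\widehat h(-2a_1x_1,\dots,-2a_kx_k)|$ with
$h=e^{-2\pi i\eta\cdot Q}f_\eta$. The Hausdorff--Young inequality on
$\bbR^k$ therefore yields
\begin{equation}\label{dispersive}
\|(Tf)_\eta\|_q\leq|a_1\cdots a_k|^{-1/q}\,\|f_\eta\|_p.
\end{equation}

Let $P\subset\{1,\dots,k\}$ index the $l$ smallest of the numbers $|a_j|$.
The geometric mean of these $l$ numbers is at most that of all $k$. Raising
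both means to the power $-k/q=-l\alpha$, we get
\begin{equation}\label{means}
|a_1\cdots a_k|^{-1/q}\leq\prod_{j\in P}|a_j|^{-\alpha}.
\end{equation}
Now use Plancherel's theorem in $u$, H\"older's inequality in $x$, and then
\eqref{dispersive} and \eqref{means}, summing over all possible $P$:
\begin{equation}\label{sum}
\begin{aligned}
|\langle Tf,g\rangle|
&\leq\int_{\bbR^l}\|(Tf)_\eta\|_q\,\|g_\eta\|_p\,d\eta\\
&\leq\sum_{|P|=l}\int_{\bbR^l}\|f_\eta\|_p\,\|g_\eta\|_p
\prod_{j\in P}|c_j\cdot\eta|^{-\alpha}\,d\eta.
\end{aligned}
\end{equation}
What remains is to apply \eqref{HL} in one variable at a time.

\medskip

\noindent{\bf Lemma.} {\it Let $n,l\geq1$, $1<p<2$, and $\alpha=\frac2p-1$.
For each basis $b_1,\dots,b_l$ of $\bbR^l$ there is $C$ such that
\begin{equation}\label{product}
\int_{\bbR^l}\|f_\eta\|_{L^p(\bbR^n)}^2
\prod_{j=1}^l|b_j\cdot\eta|^{-\alpha}\,d\eta
\leq C\,\|f\|_p^2,\qquad f\in C_c(\bbR^n\times\bbR^l).
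\end{equation}
}

\noindent{\it Proof of Lemma:} If $B$ is the matrix with rows $b_j$ and
$F(x;v)=f(x;B^{t}v)$, then $f_\eta=|\det B|\,F_{B\eta}$. So we may assume
that $b_j\cdot\eta=\eta_j$. When $l=1$, Minkowski's integral inequality
(recall that $p<2$) and \eqref{HL} give
$$
\int_{\bbR}\|f_\eta\|_p^2\,|\eta|^{-\alpha}\,d\eta
\leq\Big(\int_{\bbR^n}\Big[\int_{\bbR}|f_\eta(x)|^2\,|\eta|^{-\alpha}\,
d\eta\Big]^{p/2}dx\Big)^{2/p}\leq C\,\|f\|_p^2.
$$
When $l>1$, fix $\eta_2,\dots,\eta_l$ and apply this inequality to the
function of $(x;u_1)$ obtained by transforming $f$ in $u_2,\dots,u_l$. This
disposes of the $\eta_1$-integral and leaves the left side of \eqref{product}
with $(x,u_1)\in\bbR^{n+1}$ in place of $x$ and $l-1$ in place of $l$.
Induction on $l$ proves the lemma.

\medskip

By (*), each $P$ in \eqref{sum} indexes a basis. The Cauchy--Schwarz
inequality and the lemma then bound each of the $\binom kl$ terms of
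\eqref{sum} by $C\,\|f\|_p\|g\|_p$. This is \eqref{goal}, and the theorem is
proved.

\medskip

\noindent{\bf Remark.} The same proof works for every $\cC$ for which $S$ is
a model surface. These are exactly the matrices satisfying
\begin{equation}\tag{**}
\dim\operatorname{span}\{c_j:j\in J\}\geq\frac lk\,|J|
\quad\text{for all }J\subset\{1,\dots,k\}.
\end{equation}

Assume (**), which implies that no $c_j$ is zero. It is enough to find, for
almost every $\eta$, a set $P$ which indexes a basis and satisfies
\eqref{means}, since the sum in \eqref{sum} can then be restricted to bases.
Renumber so that $0<|a_1|\leq\dots\leq|a_k|$, and put $j$ in $P$ when $c_j$
is not in the span of its predecessors. By (**), $P$ indexes a basis and the
numbers $s_n=|P\cap\{1,\dots,n\}|-\frac lk n$ are nonnegative, with $s_k=0$.
Summation by parts gives
$$
\sum_{j\in P}\log|a_j|-\frac lk\sum_{j=1}^k\log|a_j|
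=\sum_{n=1}^{k-1}s_n\log\frac{|a_n|}{|a_{n+1}|}\leq0,
$$
which is \eqref{means}. The hypothesis in (iii) implies (**), because the $k$
cyclic blocks of length $l$ contain on average $\frac lk|J|$ elements of $J$.
Thus \eqref{goal} also gives the strong type form of Theorem 3 of \cite{G1}.

Conversely, let $S$ be a model surface. Given $J$, let $V$ be the span in
(**), $r=\dim V$, and $M=1+\sum_j|c_j|$. For $0<\delta<1$ let $R$ be the
symmetric convex set of all $(y;u)$ such that
$$
|y|\leq1,\qquad |y_j|\leq\delta\ \ (j\notin J),\qquad |u|\leq M,\qquad
\operatorname{dist}(u,V)\leq M\delta^2.
$$
Then $\mu(R)\geq c\,\delta^{k-|J|}$, while the volume $|R|$ is at most
$C\delta^{k-|J|+2(l-r)}$. Since $\mu\ast\chi_{2R}\geq\mu(R)$ on $R$, the
estimates \eqref{LpLq} imply $\mu(R)\leq C_\beta|R|^\beta$ whenever
$0<\beta<\frac k{k+2l}$. Letting $\delta\to0$ and then
$\beta\to\frac k{k+2l}$, we find
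$$
k-|J|\geq\frac k{k+2l}\,\big(k-|J|+2(l-r)\big),
$$
and this rearranges to $r\geq\frac lk|J|$.

\end{document}
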